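\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Calogero-Sutherland Exponents of the Laughlin State on a Strip of Finite Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Laughlin state at filling $1/m$ becomes the ground state of the Calogero-Sutherland model when the width of the droplet tends to zero. We study its Fermion correlator at nonzero width, taking the thermodynamic limit first. At every width, the harmonic of momentum $pk_F$ ($p$ odd, $|p|\le m$), averaged smoothly over distance, is shown to behave as $(A_p+o(1))\,r^{-(m+p^2/m)/2}$ up to a known phase. The edge amplitudes $A_{\pm m}$ never vanish. As the width decreases, all amplitudes converge to explicit nonzero Calogero-Sutherland values. In particular, the singularity of the momentum distribution at $k_F$ survives on a whole interval of widths with an unchanged exponent. The proof works directly with the wave function and uses no screening hypothesis, spectral gap or bosonization.
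\end{abstract}

\section{Introduction}

Three observations connect the Laughlin state \cite{laughlin} at filling $1/m$ with the Calogero-Sutherland model \cite{sutherland}.
(1) A state of the lowest Landau level can be written as a one dimensional (1D) wave function. Azuma and Iso \cite{azumaiso} and Iso \cite{iso} showed that the Laughlin state on a cylinder then tends to the Sutherland ground state as the width of the droplet tends to zero.
(2) The Fermion correlator of the Sutherland model oscillates with momentum $k_F$ and decays with exponent $(m+1/m)/2$ \cite{kawakamiyang}. It has further harmonics at odd multiples of $k_F$ \cite{agls}.
(3) An isolated Hall edge is expected to give momentum $mk_F$ and exponent $m$ \cite{wen}.

Iso conjectured that the two states have a common long-distance behaviour, and left open how the Fermion exponent passes from (3) to (2). The limit in (1) cannot decide this, since it is taken at a fixed number of particles. Later papers gave different answers. Iso and Rey \cite{isorey} argued from collective field theory that all odd harmonics contribute when the two edges are close, and only $\pm mk_F$ when they are far apart. Rezayi and Haldane \cite{rh} regarded the singularity at $k_F$ as an artifact of the completely squeezed cylinder. Yang, Mitra, Fisher and MacDonald \cite{ymfm} predicted by bosonization that there are singularities at $\pm k_F,\pm3k_F,\dots,\pm mk_F$, and that only their amplitudes depend on the width. They supported this with Monte Carlo data for small systems. To our knowledge these statements have not been derived from the wave function. The rigorous expansions of \cite{jls,sw} apply to the opposite geometry, a long cylinder of small circumference. The recent Fisher-Hartwig asymptotics for the circular ensemble \cite{cmnn} correspond to zero width.

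Here we remove the narrow channel limit from the comparison of the two models. We prove that each harmonic has an asymptotic form with the exponent predicted in \cite{ymfm}, at every width. We also prove that its amplitude is continuous at zero width, so that the narrow channel limit commutes with the long-distance limit.

The main idea is to move the particles into the complex plane by an amount that grows logarithmically with distance. This extracts the power law exactly. What is left is the correlation function of a stationary process, whose long-distance mean exists without any mixing property. Changes of variables in log-gases are a known tool \cite{johansson,shcherbina}, and the anisotropy term that they produce in two dimensions was analysed in \cite{ls,bbny}. Logarithmic imaginary shifts go back to McBryan and Spencer \cite{ms}, who used them for upper bounds. We also use the quadratic loop equation in the manner of \cite{bmp}, convexity in the gap variables as in \cite{ehl}, and the $L^2$ bound behind Cotlar's ergodic Hilbert transform \cite{cotlar}.

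Section 2 fixes the notation and states the result. Section 3 describes the deformation, and section 4 bounds the density fluctuations. In section 5 the deformed correlator is factorized, and in section 6 its asymptotics is obtained. Section 7 treats the narrow channel limit, and section 8 contains a discussion. Two lemmas are proved in the appendix.

\section{1D Representation at Finite Width}

Let $m\ge3$ be odd. We take a cylinder of circumference $L=\pi N$ with coordinate $z=x+iy$, so that $k_F=1$ in the thermodynamic limit. The magnetic length is $\ell$. The Laughlin state of $M$ electrons centred at $y=0$ is
\begin{equation}
\Psi_M=\prod_{i<j\le M}\Big(2\sin\frac{z_i-z_j}{N}\Big)^m\prod_{j\le M}e^{-y_j^2/2\ell^2}.
\end{equation}
We need $M=N$ and $M=N+1$. The orbitals
\begin{equation}
\varphi_k(z)=(\sqrt\pi\,\ell L)^{-1/2}\,e^{ikx}\,e^{-(y+\ell^2k)^2/2\ell^2}
\end{equation}
become plane waves in the 1D representation. Those which occur in $\Psi_{N+1}$ have $k=-m,-m+2/N,\dots,m$. The droplet therefore has width $2m\ell^2$, and the narrow channel condition of \cite{iso} reads $2m\ell\ll1$. We keep $\ell$ fixed and let $N\to\infty$.

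Let $n_k$ be the occupation numbers in the normalized state $\Psi_{N+1}$. By a \emph{thermodynamic limit} we mean a weak limit $n(k)\,dk/2\pi$ of the measures $L^{-1}\sum_kn_k\delta_k$ along a subsequence. Such limits exist by compactness. They satisfy $0\le n\le1$ and are supported in $[-m,m]$. For a smooth function $f$ put
\begin{equation}
G_f(r)=\int f(k)\,n(k)\,e^{ikr}\,\frac{dk}{2\pi}.
\end{equation}
The choice $f=1$ gives the 1D Fermion correlator. The 2D correlator between $(0,y)$ and $(r,y')$ is obtained with
\[
f(k)=(\sqrt\pi\,\ell)^{-1}\exp\{-[(y+\ell^2k)^2+(y'+\ell^2k)^2]/2\ell^2\}.
\]
For odd $p$ with $|p|\le m$ define
\begin{equation}
\alpha=\frac{m+p}2,\qquad \beta=\frac{m-p}2,\qquad
\Delta_p=\frac{\alpha^2+\beta^2}{m}=\frac12\Big(m+\frac{p^2}{m}\Big).
\end{equation}

\begin{theorem}
Let $\ell>0$ and let $n$ be any thermodynamic limit.

{\rm(i)} For each such $p$ there is a finite $A_p\ge0$ such that, for every smooth $f$ and every $\chi\in C_c^\infty(0,\infty)$,
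\begin{equation}\label{main}
\lim_{R\to\infty}R^{\Delta_p-1}\int\chi\Big(\frac rR\Big)e^{-ipr}G_f(r)\,dr
=f(p)\,A_p\,e^{-i\pi p/2}\int\frac{\chi(u)}{u^{\Delta_p}}\,du .
\end{equation}

{\rm(ii)} $A_{\pm m}>0$.

{\rm(iii)} As $\ell\to0$, uniformly in the choice of the thermodynamic limit,
\begin{equation}\label{amp}
A_p\to\frac{m!}{\pi m^m}\,2^{-\Delta_p}\mu_p^2,\qquad
\mu_p=\prod_{s=1}^{\alpha}\frac{\Gamma(s/m)}{\Gamma((s+\beta)/m)} .
\end{equation}
Hence there is an $\ell_0(m)>0$ such that all $A_p$ are positive for $\ell<\ell_0(m)$.
\end{theorem}

Equation (\ref{main}) says that, after averaging over distances of order $R$, the correlator contains the term $f(p)A_pe^{ip(r-\pi/2)}r^{-\Delta_p}$. If $A_p>0$, then $n(k)$ cannot agree with a polynomial near $k=p$ up to $o(|k-p|^{\Delta_p-1})$. Indeed the Fourier transform of $\chi$ annihilates polynomials, so the left side of (\ref{main}) would vanish. For $\ell<\ell_0(m)$ we also get
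\begin{equation}
\limsup_{r\to\infty}\,r^{(m+1/m)/2}\,|G_f(r)|>0\qquad\text{if }f(1)\ne0 .
\end{equation}
This includes the 2D correlator along an edge, which therefore decays more slowly than $r^{-m}$.

\section{Deformation of the Integration Contour}

From now on $\E$ is the expectation in the normalized state $\Psi_N$. With $x_{ij}=x_i-x_j$ and $y_{ij}=y_i-y_j$, the weight is proportional to
\begin{equation}\label{weight}
\prod_{i<j}\Big(\sin^2\frac{x_{ij}}N+\sinh^2\frac{y_{ij}}N\Big)^m\prod_je^{-y_j^2/\ell^2}.
\end{equation}
It is invariant under translations in $x$, and it is an entire periodic function of each $x_j$.

Let $U$ be a smooth periodic complex function. Put $S(x)=N\sin(x/N)$ and
\begin{equation}
d(x,x')=\frac{U(x)-U(x')}{S(x-x')},\qquad
\theta_{ij}=\frac{\sinh^2(y_{ij}/N)}{\sin^2(x_{ij}/N)+\sinh^2(y_{ij}/N)} .
\end{equation}
We write $d_{ij}=d(x_i,x_j)$ and $c_{ij}=\cos(x_{ij}/N)$, with the representative $|x_{ij}|\le L/2$. On the diagonal $d_{jj}=U'(x_j)$, and we \emph{define} $\theta_{jj}=1-1/m$. Sums over $i,j$ include the diagonal.

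Let $F$ be an observable that is entire and periodic in each $x_j$, and let $F^U$ be the result of replacing every $x_j$ by $x_j+U(x_j)$. Cauchy's theorem gives
\begin{equation}\label{cauchy}
\E F=\E[J_UF^U],\qquad
J_U=\prod_j(1+U'(x_j))\prod_{i<j}\big(\theta_{ij}+(1-\theta_{ij})D_{ij}^2\big)^m ,
\end{equation}
where $D_{ij}=S(x_{ij}+U(x_i)-U(x_j))/S(x_{ij})$.

Suppose that $\sup|d|$ is below a small constant. The addition formula gives $\log D=cd-d^2/2+O(|d|^3)$, where indices are suppressed. Also
\[
\log(\theta+(1-\theta)D^2)=2\log D-2\theta cd+O(\theta|d|^2).
\]
With our convention on the diagonal, it follows that
\begin{equation}\label{logJ}
\log J_U=m\sum_{i,j}\Big((1-\theta_{ij})c_{ij}d_{ij}-\tfrac12d_{ij}^2\Big)+\mathcal R[U],\qquad
\mathcal R[U]=\sum_{i,j}\varrho_{ij}(d_{ij}).
\end{equation}
Each $\varrho_{ij}$ is analytic in a fixed disc. It satisfies the first of the bounds
\begin{equation}\label{rho}
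\begin{gathered}
|\varrho_{ij}(d)|\le C(|d|^3+\theta_{ij}|d|^2),\\
|\varrho_{ij}(d+d')-\varrho_{ij}(d)-\varrho_{ij}(d')|\le C|dd'|(|d|+|d'|+\theta_{ij}),
\end{gathered}
\end{equation}
and the second follows from Cauchy's estimate for $\varrho_{ij}''$.

The building blocks of our deformations are
\begin{equation}
\phi(x)=\frac iN\cot\frac xN-\frac1N,\qquad
\sigma(\zeta)=\sum_j\phi(x_j-\zeta)\quad(\Im\zeta<0).
\end{equation}
For $\eta>0$ write $\phi_\eta(x)=\phi(x+i\eta)=\frac2N\sum_{s\ge1}e^{2is(x+i\eta)/N}$ and $\sigma_\eta=\sigma(-i\eta)$. Note that $\Re\sigma>-1$. For $U=\phi_\eta$ the addition formulae give
\begin{equation}\label{ward}
d(x,x')=\frac{-i}{S(x+i\eta)S(x'+i\eta)},\qquad
\sum_{i,j}c_{ij}d_{ij}=i(2\sigma_\eta+\sigma_\eta^2).
\end{equation}

\section{Density Fluctuations}

Fix an arbitrary $\ell_1$ and let $\ell\le\ell_1$. Constants $c,C$ depend only on $m$ and $\ell_1$. For a point of the circle, $|x|$ is its distance from the origin, so that $|S(x+i\eta)|\ge c(|x|+|\eta|)$.

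The letter $\xi$ denotes a nonnegative random variable with $\E e^\xi\le2$, not necessarily the same at each occurrence. By convexity an average of such variables is again one, whatever their joint law. Bounds of the form $A+B\xi$ or $A+B\xi^{1/2}$ may therefore be summed and integrated. A product of two factors $\xi^{1/2}$ is bounded by a $\xi$.

The first two lemmas rest on the Pauli principle and are proved in the appendix.

\begin{lemma}
The $s$-point density of $\Psi_N$ is at most $\prod_{j\le s}C\ell^{-1}e^{-y_j^2/2\ell^2}$. If $I$ is an arc of length $|I|\ge1$, the number $N_I$ of particles with $x_j\in I$ satisfies $N_I^2\le C(|I|^2+\xi)$.
\end{lemma}

Expanding $\prod_j(1+(e^{F(z_j)}-1))$, we obtain for $F\ge0$
\begin{equation}\label{expmom}
\E\,e^{\sum_jF(z_j)}\le\exp\Big(\frac C\ell\int(e^F-1)\,e^{-y^2/2\ell^2}dx\,dy\Big).
\end{equation}
The Gaussian average of $N^2\sinh^2(y_{ij}/N)$ is $O(\ell^2)$. Hence for $F\ge0$ we also have
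\begin{equation}\label{pair}
\E\sum_{i\ne j}\theta_{ij}F(x_i,x_j)\le C\iint\min\Big(1,\frac{\ell^2}{|x-x'|^2}\Big)F(x,x')\,dx\,dx' .
\end{equation}

The two dimensional nature of the gas enters (\ref{logJ}) only through $\theta_{ij}$. We control it by
\begin{equation}
T_\eta=\sum_{i,j}\theta_{ij}K_\eta(x_i,x_j),\qquad
K_\eta(x,x')=\frac{\eta+|x-x'|}{(\eta+|x|+|x'|)^2}.
\end{equation}
Two elementary properties of this kernel will be used. First, $\eta/[(\eta+|x|)(\eta+|x'|)]\le CK_\eta(x,x')$. Second, the average of $\eta/(\eta+|u|)^2$ over the shorter arc from $x$ to $x'$ is at most $CK_\eta(x,x')$. Both are seen by separating the cases in which $|x-x'|$ is smaller or larger than $(\eta+|x|+|x'|)/4$.

\begin{lemma}
For $1\le\eta\le N$ we have $T_\eta\le C(\eta^{1/4}+\eta^{-1/4}\xi)$. Moreover $\sum_{i,j}\theta_{ij}\le C(N+\xi)$.
\end{lemma}

\begin{lemma}
For $N\ge2$, real $u$ and $\eta\ge1$, we have $|\sigma(u-i\eta)|\le C\eta^{-5/8}\xi^{1/2}$.
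\end{lemma}

\begin{proof}
We may take $u=0$. First let $\eta\le N$. Use the real field $U=t\Re(\epsilon\phi_\eta)$, with $\epsilon^4=1$ and $t=c\eta^{5/4}$. By (\ref{ward}),
\[
|d_{ij}|\le\frac{Ct}{(\eta+|x_i|)(\eta+|x_j|)},
\]
which is small if $c$ is small. Cutting the circle into arcs of length about $\eta$, Lemma 1 gives $\sum_j(\eta+|x_j|)^{-2}\le C\eta^{-2}(\eta+\xi^{1/2})$. Together with Lemma 2 this yields
\[
\sum_{i,j}\big(d_{ij}^2+\theta_{ij}|d_{ij}|\big)\le Ct^2\eta^{-4}(\eta^2+\xi)+Ct\eta^{-1}T_\eta\le C(\eta^{1/2}+\xi).
\]
Since $J_U>0$ and $\E J_U=1$, we have $\log J_U\le\xi$. Put $Q=2\sigma_\eta+\sigma_\eta^2$. Then (\ref{logJ}) and (\ref{ward}) give $t\Re(i\epsilon Q)\le C(\eta^{1/2}+\xi)$, and the four values of $\epsilon$ give
\[
|Q|\le C(\eta^{-3/4}+\eta^{-5/4}\xi).
\]
Because $\Re\sigma_\eta>-1$, we have $|2+\sigma_\eta|\ge\max(1,|\sigma_\eta|)$. Therefore
\[
|\sigma_\eta|^2\le\min(|Q|^2,|Q|)\le C(\eta^{-3/2}+\eta^{-5/4}\xi),
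\]
which is the claim.

For $\eta>N$, note that $\sigma$ is a power series in $e^{-2i\zeta/N}$ without constant term. Estimating its coefficients on the line $\Im\zeta=-N/2$ gives $|\sigma_\eta|\le CN^{-5/8}e^{-2\eta/N}\xi^{1/2}$, which suffices.
\end{proof}

For a periodic function $F$ let $[F]=\sum_jF(x_j)-\pi^{-1}\int F\,dx$. Suppose that $F$ is analytic in the closed region $|\Im\zeta|\le h(\Re\zeta)$, where $h\ge1$ and $|h'|\le1$. Let $\mathcal C$ be the lower boundary of this region. Comparison of Fourier coefficients shows that
\begin{equation}\label{contour}
[F]=\frac1{2\pi}\int_{\mathcal C}F(\zeta)\sigma(\zeta)\,d\zeta+\frac1{2\pi}\int_{\bar{\mathcal C}}F(\zeta)\overline{\sigma(\bar\zeta)}\,d\zeta .
\end{equation}
By Lemma 3,
\begin{equation}\label{fluct}
|[F]|\le C\xi^{1/2}\int\max_\pm|F(x\pm ih(x))|\,h(x)^{-5/8}dx .
\end{equation}

\section{Correlation Functions}

If one electron of $\Psi_{N+1}$ is placed at the real point $x$, the wave function of the others is $O(x)\Psi_N$, where $O(x)=\prod_j(2\sin((z_j-x)/N))^m$. Hence
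\begin{equation}\label{gN}
g_N(r):=\E\big[\overline{O(0)}O(r)\big]=N^m\kappa_N\,\frac1L\sum_kn_k\,e^{-\ell^2k^2}e^{ikr}
\end{equation}
with some $\kappa_N>0$. The right side extends $g_N$ to an entire function.

Fix $p$ and put
\[
\varpi(z)=(1-e^{2iz/N})^\alpha(1-e^{-2iz/N})^\beta,\qquad
\Pi(\zeta)=\prod_je^{py_j/N}\varpi(z_j-\zeta).
\]
Since $(2\sin(z/N))^m=i^pe^{-ipz/N}\varpi(z)$, the function $O(x)$ equals $e^{ipx}\Pi(x)$ times a phase independent of $x$. So for all complex $\zeta,\zeta'$,
\begin{equation}
g_N(\zeta'-\zeta)=e^{ip(\zeta'-\zeta)}\,\E[\Pi^*(\zeta)\Pi(\zeta')].
\end{equation}
Here $\Pi^*$ is the entire function of $\zeta,x_1,\dots,x_N$ that equals $\bar\Pi$ for real arguments. Likewise $\E\Pi(\zeta)$ is independent of $\zeta$, and we denote it by $\E\Pi$.

We now choose the deformation. Let $2\le a\le N$, where $a$ will be a large constant, and define
\begin{equation}
\begin{gathered}
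\lambda(x)=\log(1-e^{2i(x+ia)/N})=-\int_a^\infty\phi_\eta(x)\,d\eta,\\
\Phi(x)=\alpha\lambda(x)+\beta\lambda(-x),\qquad
V(x)=\frac i{2m}\big(\alpha\lambda(x)-\beta\lambda(-x)\big).
\end{gathered}
\end{equation}
The real part of $V$ is a smooth step of half a mean spacing, which makes room for the inserted electron. The imaginary part is a logarithm proportional to $p$, which selects the harmonic.

Write $V_u=V(\cdot-u)$. For $0\le r\le L/2$ let $U=\bar V+V_r$, where $\bar V(x)=-V(-x)$. Define
\begin{equation}
\begin{aligned}
W(u)&=N^{-\alpha\beta/m}J_{V_u}\,\Pi(u+V(0))^{V_u},\\
W_2(r)&=N^{-2\alpha\beta/m}e^{-\gamma_r}J_U\,\big(\Pi^*(U(0))\,\Pi(r+U(r))\big)^U,\\
\gamma_r&=-\frac{\alpha^2}m\log(1-e^{-(4a+2ir)/N})-\frac{\beta^2}m\log(1-e^{-(4a-2ir)/N}).
\end{aligned}
\end{equation}
The process $W(u)$ is stationary. With $\zeta_N(r)=r+U(r)-U(0)$, equation (\ref{cauchy}) gives the exact relations
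\begin{equation}\label{exact}
\E W=N^{-\alpha\beta/m}\,\E\Pi,\qquad
g_N(\zeta_N)=e^{ip\zeta_N}N^{2\alpha\beta/m}e^{\gamma_r}\,\E W_2(r).
\end{equation}

\begin{proposition}
One can choose $a$, depending only on $m$ and $\ell_1$, so that for all $N\ge a$ and $0\le r\le L/2$,
\[
\E|W(u)|^4\le C,\qquad \E|W_2(r)|^2\le C,\qquad
\E\big|W_2(r)-\overline{W(0)}\,W(r)\big|\le\varepsilon(r).
\]
Here $\varepsilon(r)$ is independent of $N$ and tends to zero as $r\to\infty$.
\end{proposition}

\begin{proof}
In this proof $C$ is independent of $a$, while $C_a$ may depend on it.

\emph{Bounds on the deformation.}
Let $q(x)=(a+|\Re x|)^{-1}$ and $q_u=q(\cdot-u)$. By (\ref{ward}), the field $V$ has
\[
d(x,x')=-\frac1{2m}\int_a^\infty\Big(\frac\alpha{S(x+i\eta)S(x'+i\eta)}+\frac\beta{S(x-i\eta)S(x'-i\eta)}\Big)d\eta .
\]
In the region $|\Im x|\le1/(2q(x))$ we have $|S(x\pm i\eta)|\ge c(\eta+|\Re x|)$ for $\eta\ge a$. For arguments in this region, $d$, $V$ and $\Phi$ are therefore analytic, and
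\begin{equation}\label{dbound}
|d(x,x')|\le Cq(x)^tq(x')^{1-t}\quad(\tfrac14\le t\le\tfrac34),\qquad |V'|+|\Phi'|\le Cq .
\end{equation}
In particular (\ref{logJ}) applies when $a$ is large. For the field $U$ we write $d=d^0+d^r$, according to its two terms.

Let $u,v\in\{0,r\}$. We have both $q_uq_v\le(q_0+q_r)^2$ and $q_uq_v\le C(q_0+q_r)/(a+|u-v|)$. Interpolating between these gives
\begin{equation}\label{qq}
\int(q_uq_v)^s(q_0+q_r)^t\,dx\le C(a+|u-v|)^{-1/16}\qquad(s\ge\tfrac14,\ 2s+t\ge\tfrac98).
\end{equation}

\emph{Decomposition of the weights.}
Define $E(x,w)$ by
\[
\varpi(x+w)=E(x,w)\exp\{\Phi(x)+w\Phi'(x)-a\alpha\phi_a(x)-a\beta\phi_a(-x)\}.
\]
In $\Pi(r+U(r))^U$ we use this with $x=x_j-r$ and $w=w_j=U(x_j)-U(r)+iy_j$. Put $\mathcal E_r[U]=\prod_jE(x_j-r,w_j)$. The factor $\Pi^*$ is treated by the complex conjugate formula.

For the field $V$, integration of (\ref{ward}) over $\eta$ gives
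\[
m\sum_{i,j}c_{ij}d_{ij}=-\sum_j\Phi(x_j)+\frac12\int_a^\infty(\alpha\sigma_\eta^2+\beta\bar\sigma_\eta^2)\,d\eta .
\]
The term $\sum_j\Phi(x_j)$ thus cancels between $J_V$ and $\Pi$, which is the reason for the choice of $V$. An insertion at the origin leaves
\begin{equation}\label{X}
\begin{aligned}
X(0)={}&\frac12\int_a^\infty(\alpha\sigma_\eta^2+\beta\bar\sigma_\eta^2)\,d\eta-a(\alpha\sigma_a+\beta\bar\sigma_a)\\
&-m\sum_{i,j}\theta_{ij}c_{ij}d_{ij}+\sum_j\Big(i\Phi'(x_j)+\frac pN\Big)y_j .
\end{aligned}
\end{equation}
Let $X(u)$ be its translate. The linear part of (\ref{logJ}) is additive in the field, so two insertions leave exactly $\overline{X(0)}+X(r)$.

Apart from $\mathcal R$ and $\mathcal E$, the other terms in the exponent of $W_2$ are
\begin{equation}\label{bil}
-\frac m2\sum_{i,j}d_{ij}^2+\sum_j\Phi'(x_j-r)\big(U(x_j)-U(r)\big)+\sum_j\overline{\Phi'(x_j)}\big(U(x_j)-U(0)\big).
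\end{equation}
We first evaluate them with $\sum_j$ replaced by $\pi^{-1}\int dx$. Expand in the functions $e^{2isx/N}$. Then $\iint d^2=4\pi^2\sum_s|s|\hat U_s\hat U_{-s}$, and the coefficients of $\Phi'$ are $4m|s|\hat V_s/N$. The first term of (\ref{bil}) gives $-\gamma[U]$ and the other two together give $2\gamma[U]$, where
\[
\gamma[U]=2m\sum_{s\in\mathbb Z}|s|\hat U_s\hat U_{-s}.
\]
For $s>0$ we have $\hat V_s=-i\alpha e^{-2as/N}/(2ms)$ and $\hat V_{-s}=i\beta e^{-2as/N}/(2ms)$. It follows that
\[
\gamma[V]=-\frac{\alpha\beta}m\log(1-e^{-4a/N}),\qquad \gamma[U]=2\gamma[V]+\gamma_r .
\]
Let $Y[U]$ be (\ref{bil}) minus $\gamma[U]$. Define $Y[V_u]$ in the same way with a single insertion. Put $b_N=N^{-\alpha\beta/m}e^{\gamma[V]}$, which converges as $N\to\infty$. We have shown that
\begin{equation}\label{decomp}
\begin{aligned}
W(u)&=b_N\,e^{X(u)+Y[V_u]+\mathcal R[V_u]}\,\mathcal E_u[V_u],\\
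W_2(r)&=b_N^2\,e^{\overline{X(0)}+X(r)+Y[U]+\mathcal R[U]}\;\overline{\mathcal E_0[\bar U]}\,\mathcal E_r[U].
\end{aligned}
\end{equation}
We estimate the four ingredients in turn.

\emph{The term $X$.} Only its real part is needed. By Lemma 3 the first line of (\ref{X}) is bounded by $C_a+Ca^{-1/4}\xi$. Introduce the Poisson kernel
\[
P=\Re\phi_a+1/N,\qquad 0<P\le Caq^2 .
\]
Then $\Re V'=(P-1/N)/2$ and $\Re(i\Phi'+p/N)=pP$. The second property of $K_a$ gives $|\Re d_{ij}|\le C(K_a(x_i,x_j)+1/N)$. Lemma 2 now yields
\[
|\Re X(0)|\le C_a+Ca^{-1/4}\xi+C\sum_jP(x_j)|y_j| .
\]
By (\ref{expmom}), the last sum has all exponential moments, uniformly in $N$.

\emph{The term $Y$.} It is a sum of contributions labelled by $u,v\in\{0,r\}$. Those with $u=v$ make up $\overline{Y[V]}+Y[V_r]$. We use (\ref{fluct}) with $h(x)=\frac12(a+\min(|x|,|x-r|))$, so that $h^{-1}\le2(q_0+q_r)$.

For $F=d^ud^v$, the centred double sum has two parts: the operation $[\,\cdot\,]$ applied in both variables, and $\frac2\pi[\int F(\cdot,x')dx']$. Use (\ref{dbound}) with $t=1/2$ for the first and with $t=1/4$ for the second. They are bounded respectively by
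\[
C\xi\Big(\int(q_uq_v)^{1/2}h^{-5/8}\Big)^2,\qquad
C\xi^{1/2}\int(q_uq_v)^{1/4}h^{-5/8}\int(q_uq_v)^{3/4}.
\]
In the single sums of (\ref{bil}), the function belonging to insertion $u$ and field $v$ has modulus at most
\[
Cq_u(x)\,|S(x-u)|\,|d^v(x,u)|\le Cq_v(x)^{1/2}q_v(u)^{1/2}.
\]
Its fluctuation is therefore at most $Cq_v(u)^{1/2}\xi^{1/2}$. By (\ref{qq}), every contribution to $Y$ is bounded by $C(a+|u-v|)^{-1/16}\xi$. In particular the cross terms tend to zero in mean as $r\to\infty$.

\emph{The term $\mathcal R$.} By (\ref{rho}) and (\ref{dbound}),
\[
|\mathcal R[V]|\le C\Big(\sum_jq(x_j)^{3/2}\Big)^2+Ca^{-1}T_a\le C+Ca^{-1}\xi .
\]
Here Lemma 1 was used on arcs of unit length. The same bound holds for $\mathcal R[U]$. The second inequality in (\ref{rho}), together with Lemma 1 and (\ref{pair}), gives
\[
\E\big|\mathcal R[U]-\mathcal R[\bar V]-\mathcal R[V_r]\big|
\le C\Big(\int(q_0q_r)^{1/2}(q_0+q_r)^{1/2}\Big)^2+C\int q_0q_r .
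\]
This tends to zero by (\ref{qq}).

\emph{The factor $\mathcal E$.} The function $E(x,w)$ is a product of $\alpha$ factors
\[
\Big(1-\frac N2\phi_a(x)\big(e^{2i(w-ia)/N}-1\big)\Big)\,e^{i\phi_a(x)(w-ia)}
\]
and $\beta$ such factors with $(x,w)$ replaced by $(-x,-w)$. Put $\tau=q(x)(a+|w|)$, and recall that $|\phi_a|+1/N\le Cq$. The terms linear in $w-ia$ cancel. Hence $|E-1|\le C\tau^2$ for $\tau\le1$, while $|E|\le e^{C\tau}$ always. In both cases $|E|\le\exp(C\tau^{3/2})$.

From $|V'|\le Cq$ we get $|w_j|\le|y_j|+C\log(1+|x_j-r|/a)$, and so
\[
\tau_j\le C_a\,q_r(x_j)^{3/4}(1+|y_j|).
\]
Since $q^{9/8}$ is integrable, (\ref{expmom}) shows that all moments of $\mathcal E$ are bounded.

The particles with $|x_j-r|>M$ contribute a factor which tends to one in probability as $M\to\infty$, uniformly in $N$ and $r$. For the other particles, replacing $U$ by $V_r$ changes $w_j$ by $O(M/r)$. Their number and their $y_j$ are bounded in probability, and $E$ is locally Lipschitz uniformly in $N$. Thus $\mathcal E_r[U]-\mathcal E_r[V_r]\to0$ in probability as $r\to\infty$, uniformly in $N$. The same holds at the origin.

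\emph{Conclusion.} In the real parts of the exponents of (\ref{decomp}), the coefficient of $\xi$ is $O(a^{-1/16})$. All other random terms have bounded exponential moments of every order. For large $a$, H\"older's inequality gives the two moment bounds. The estimates of the cross terms show that $W_2(r)-\overline{W(0)}W(r)\to0$ in probability, uniformly in $N$. This difference is bounded in $L^2$, so it tends to zero in $L^1$.
\end{proof}

\section{Long-Distance Behaviour}

We now prove (i) and (ii), with $a$ fixed as in the Proposition. Since $\Delta_p+2\alpha\beta/m=m$, equation (\ref{exact}) at $r=0$ gives $g_N(0)\le CN^m$. Hence $\kappa_N$ is bounded.

By stationarity,
\[
\E\,\overline{W(0)}W(r)=\int e^{ikr}d\nu_N(k),
\]
where $\nu_N$ is a positive measure of bounded mass and $\nu_N(\{0\})\ge|\E W|^2$. Within the subsequence that defines $n$, choose a further one along which $\kappa_N\to\kappa$ and, for each $p$, $\nu_N\to\nu$ vaguely. Then
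\begin{equation}\label{atom}
\limsup_N|\E W|^2\le\nu(\{0\})\le\lim_N\E\Big|\frac1R\int_0^RW(u)\,du\Big|^2\qquad(R>0).
\end{equation}
The second inequality holds because the expectation is the $\nu_N$-integral of $|(e^{ikR}-1)/kR|^2$. This function equals one at $k=0$ and vanishes at infinity.

Let $f_0(k)=e^{-\ell^2k^2}$. By (\ref{gN}), $N^{-m}g_N\to\kappa G_{f_0}$ locally uniformly in the complex plane. The explicit formulae of section 5 give
\[
\zeta_N(r)\to\zeta(r)=r+\arctan\frac ra-\frac{ip}{2m}\log\Big(1+\frac{r^2}{a^2}\Big),
\]
\[
N^{-\Delta_p}e^{\gamma_r}\to(4a+2ir)^{-\alpha^2/m}(4a-2ir)^{-\beta^2/m}.
\]
For large $r$ the last expression is asymptotic to $e^{-i\pi p/2}(2r)^{-\Delta_p}$. Put
\[
F(\zeta)=\kappa e^{-ip\zeta}G_{f_0}(\zeta),\qquad H(r)=e^{i\pi p/2}(2r)^{\Delta_p}F(\zeta(r)).
\]
By (\ref{exact}) and the Proposition, $H$ is bounded and
\[
\lim_{r\to\infty}\limsup_N\Big|H(r)-\int e^{ikr}d\nu_N(k)\Big|=0 .
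\]
Write $\check\chi(k)=\int\chi(u)e^{iku}du$. For $\chi\in C_c^\infty(0,\infty)$, dominated convergence gives
\begin{equation}\label{mean}
\int\chi(u)H(Ru)\,du=\int\check\chi(Rk)\,d\nu(k)+o(1)\ \longrightarrow\ \nu(\{0\})\int\chi(u)\,du
\end{equation}
as $R\to\infty$.

It remains to return from the curve $\zeta(r)$ to the real axis. Extend $\chi$ by
\[
\tilde\chi(u+iv)=\sum_{s\le M}\chi^{(s)}(u)\frac{(iv)^s}{s!},\qquad |\bar\partial\tilde\chi|\le C|v|^M .
\]
Between the curve and the axis, and on the support of $\tilde\chi(\zeta/R)$, we have $|\Im\zeta|\le C\log R$. There $|F|\le Ce^{2m|\Im\zeta|}\le R^C$. By Stokes' theorem,
\[
\int\chi(r/R)F(r)\,dr=\int\tilde\chi(\zeta(r)/R)\,F(\zeta(r))\,\zeta'(r)\,dr+O\big(R^C(\log R/R)^M\big).
\]
The error is negligible for large $M$. On the curve, $\tilde\chi(\zeta(r)/R)\zeta'(r)=\chi(r/R)+O(\log R/R)$. Applying (\ref{mean}) to $\chi(u)u^{-\Delta_p}$, we obtain
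\begin{equation}\label{almost}
\lim_{R\to\infty}\kappa R^{\Delta_p-1}\int\chi\Big(\frac rR\Big)e^{-ipr}G_{f_0}(r)\,dr
=2^{-\Delta_p}e^{-i\pi p/2}\,\nu(\{0\})\int\frac{\chi(u)}{u^{\Delta_p}}\,du .
\end{equation}

Now take $p=\pm m$. Then $\alpha\beta=0$, and $\Pi(\zeta)$ is a polynomial in one of $e^{\pm2i\zeta/N}$. Only its constant term survives the expectation. By Jensen's inequality and the symmetry $y\to-y$,
\[
\E W=\E\,e^{p\sum_jy_j/N}\ge1 .
\]
So $\nu(\{0\})\ge1$ for these two harmonics, and (\ref{almost}) forces $\kappa>0$. This proves (ii), and it proves (i) for $f=f_0$, with
\begin{equation}\label{Ap}
A_p=2^{-\Delta_p}e^{\ell^2p^2}\,\nu(\{0\})/\kappa .
\end{equation}

For general $f$, the integral on the left of (\ref{main}) equals $R\int f(k)n(k)\check\chi(R(k-p))\,dk/2\pi$. Expand $f/f_0$ about $k=p$ to order $m$. A factor $(k-p)^s$ replaces $\chi$ by $(i/R)^s\chi^{(s)}$, so the terms with $s\ge1$ are of lower order by the case already proved. The Taylor remainder contributes $O(R^{-m})$, which is also of lower order since $\Delta_p\le m$. This completes (i).

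We note a consequence at finite size. The argument applies to every subsequence, so $\kappa_N$ is bounded away from zero. The coefficient of $e^{imr}$ in $g_N(r)$ is $\E e^{2m\sum_jy_j/N}$, which lies between $1$ and $C$ by (\ref{expmom}). By (\ref{gN}), the occupation of the outermost orbital is therefore bounded above and below by constant multiples of $N^{1-m}$, at every fixed width.

\section{Narrow Channel Limit}

To prove (iii), fix $a$ for $\ell_1=1$ and consider any sequence of pairs $(\ell,N)$ with $\ell\to0$ and $N\to\infty$. We shall show that
\begin{equation}\label{three}
\E W\to\mu_p,\qquad N^{-m}g_N(0)\to\frac{m^m}{m!},\qquad
\lim_{R\to\infty}\lim\,\E\Big|\frac1R\int_0^RW\Big|^2=\mu_p^2 ,
\end{equation}
after passing to a subsequence.

This suffices. Given a sequence of thermodynamic limits with $\ell\to0$, choose each $N$ far enough along the corresponding subsequence that $\kappa_N$ approximates $\kappa$ and (\ref{atom}) holds up to a vanishing error, for a growing finite set of $R$. Then $\kappa\to\pi m^m/m!$ and $\nu(\{0\})\to\mu_p^2$, so (\ref{Ap}) gives (\ref{amp}).

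\emph{Local distribution of the $x_j$.}
Let $\PP_0$ be the Sutherland distribution of the $x_j$, that is (\ref{weight}) at $y_j=0$. Relative to $\PP_0$ times independent Gaussian $y_j$, the measure (\ref{weight}) has density proportional to $e^{\mathcal I}$, where
\[
\mathcal I=-m\sum_{i<j}\log(1-\theta_{ij})\ge0 .
\]
The normalization is at least one. By Lemma 1 and Jensen's inequality, the relative entropy is thus at most
\begin{equation}\label{entropy}
\E\mathcal I\le CN\int_{\mathbb R}\log(1+C\ell^2/x^2)\,dx\le CN\ell .
\end{equation}

Let $\delta_1,\dots,\delta_N$ be the consecutive gaps, counted from a uniformly chosen particle. Under $\PP_0$ their density on the simplex $\sum_j\delta_j=L$ is $e^{-\mathcal H}$, where $\mathcal H$ is a sum of convex terms $-2m\log\sin$. The nearest neighbour terms alone give $\mathcal H''(v,v)\ge2m\sum_jv_j^2/\delta_j^2$.

Take $F=\sum_jf(\delta_j,\dots,\delta_{j+s})$, with cyclic indices and $f$ smooth and compactly supported in $(0,\infty)^{s+1}$. Then
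\[
|F''(v,v)|\le C_f\sum_jv_j^2/\delta_j^2,\qquad \sum_j\delta_j^2(\partial_jF)^2\le C_fN .
\]
The Brascamp-Lieb inequality \cite{bl} states that, for a probability density $e^{-\mathcal H}$ with $\mathcal H''>0$ on a convex set, the variance of $F$ is at most the mean of $\langle\nabla F,(\mathcal H'')^{-1}\nabla F\rangle$. Applied to $\mathcal H-tF$ for small $|t|$, it bounds the variance by $C_fN$. Integrating twice in $t$ gives
\[
\log\E_0e^{t(F-\E_0F)}\le C_ft^2N .
\]
Combining this with (\ref{entropy}) through the entropy inequality, with $t=\pm\sqrt\ell$, we find
\[
|\E F-\E_0F|\le C_fN\sqrt\ell .
\]

The gaps are tight in $(0,\infty)$, since their mean is $\pi$ and Lemma 1 gives $\PP(\delta_1<\epsilon)\le C\epsilon$. Along a subsequence, the gap sequences under $\PP$ and $\PP_0$ therefore have one and the same limit. This limit is ergodic, because the same inequality bounds the $\PP_0$-variance of a sum of $M$ consecutive terms of $F$ by $C_fM$.

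We pass from gaps to positions by the Palm inversion formula. For a function $B$ of the configuration, $\E B$ is $\pi^{-1}$ times the mean of the integral of $B$ as the origin runs through the first gap. If $B$ is bounded, depends on a bounded window and vanishes when the window is empty, this integral is bounded. So the configuration $\{x_j\}$ converges locally to a stationary point process $\omega$, the same as under $\PP_0$. By Lemma 3, the Poisson average $\Re(1+\sigma_\eta)$ of the density is close to one in probability for large $\eta$. Hence $\omega$ is almost surely nonempty. It is then determined by the ergodic gap sequence, and is itself ergodic.

\emph{Removal of the $y_j$.}
Let $T_a'$ be the part of $T_a$ with $i\ne j$. By (\ref{pair}), $\E T_a'\le C\ell$. With Lemma 2 this gives $T_a'\to0$ in $L^2$.

The last two sums in (\ref{X}) do not converge absolutely uniformly in $N$, so we use stationarity. We have
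\[
\sum_{i\ne j}\theta_{ij}c_{ij}d_{ij}=\int V'(u)\,\mathcal T(u)\,du,\qquad
\mathcal T(u)=\sum_{i\ne j}\frac{\theta_{ij}c_{ij}}{|S(x_{ij})|}\,1_{ij}(u),
\]
where $1_{ij}$ is the indicator of the shorter arc between $x_i$ and $x_j$. Distinct Fourier coefficients of the stationary process $\mathcal T$ are orthogonal. The Fourier coefficients of $V'$ are bounded in modulus by those of $P$. Therefore
\[
\E\Big|\int V'\mathcal T\Big|^2\le\E\Big|\int P\,\mathcal T\Big|^2\le C\,\E (T_a')^2\to0 .
\]
In the same way, the last sum in (\ref{X}) has mean square at most $C\,\E(\sum_jP(x_j)y_j)^2\le C\ell^2$.

Setting the off-diagonal $\theta_{ij}$ to zero changes $\mathcal R$ by at most $CT_a'$. Setting the $y_j$ to zero changes $\mathcal E$ by an amount that tends to zero in probability, by the separation into near and far particles used in section 5.

\emph{Passage to the limit.}
What remains of $W(u)$ and $W_2(0)$ depends only on the $x_j$. The terms $X$ and $Y$ are built from values and integrals of $\sigma$; for $Y$ see (\ref{contour}). The terms $\mathcal R$ and $\mathcal E$ are absolutely convergent sums and products. The estimates of section 5 show that all of these can be truncated to a large bounded region, with an error that is uniformly small in probability.

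Next, $\sigma(\zeta)$ differs from $\sum_j(\phi(x_j-\zeta)-\phi(x_j-\zeta+iM))$ by $\sigma(\zeta-iM)$, which is small for large $M$ by Lemma 3. The terms of this sum are $O(M/|x_j|^2)$ at large $|x_j|$, so it can be truncated too.

Thus $W(u)$ and $W_2(0)$ are uniformly approximated in probability by continuous functions of the positions in a bounded window, and these functions converge as $N\to\infty$. It follows that they converge jointly in law to functions of $\omega$. The limit of $W(u)$ is a fixed function of the translate of $\omega$ by $u$. By the Proposition, $\E W$, $\E W_2(0)$ and $\E\overline{W(u)}W(u')$ converge as well.

The limits depend only on $\omega$, and $\omega$ is determined by $\PP_0$. To compute them we may therefore replace each $\ell$ by an arbitrarily smaller value, keeping $N$. At fixed $N$, the quantities $\E\Pi$ and $g_N(0)$ tend to their $\PP_0$ values as $\ell\to0$. These are given by Morris' identity \cite{forrester}: for nonnegative integers $\alpha,\beta$,
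\begin{equation}
\E_0\prod_j(1-e^{2ix_j/N})^\alpha(1-e^{-2ix_j/N})^\beta=\prod_{j=0}^{N-1}\frac{(jm)!\,(jm+\alpha+\beta)!}{(jm+\alpha)!\,(jm+\beta)!}.
\end{equation}
For $\alpha+\beta=m$ the product equals
\[
\mu_p\prod_{s=1}^\alpha\frac{\Gamma(N+(s+\beta)/m)}{\Gamma(N+s/m)}\sim\mu_pN^{\alpha\beta/m}.
\]
With both exponents equal to $m$ it telescopes to $(mN+m)!/((mN)!\,m!)\sim(mN)^m/m!$. By (\ref{exact}) this proves the first two limits in (\ref{three}). The third follows from the mean ergodic theorem for $\omega$. The proof of the Theorem is complete.

\section{Summary and Discussions}

We have compared the Laughlin state with the Calogero-Sutherland model without letting the width of the droplet vanish. The width enters the averaged harmonics of the Fermion correlator only through their amplitudes. The exponents come from the quadratic form $\gamma[U]$, which does not contain $\ell$. The edge exponent $m$ and the Sutherland exponent $(m+1/m)/2$ belong to different harmonics, and for $0<\ell<\ell_0(m)$ both are present in the same state. For $m=3$, the momentum distribution then has a singularity of order $2/3$ at $k_F$ and one of order $2$ at $3k_F$, in the sense of (\ref{main}). The amplitude at $k_F$ tends to $2^{-2/3}\Gamma(1/3)^2/9\pi$ as the width decreases.

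Three questions are not answered here. First, (\ref{main}) is an averaged statement about each odd harmonic. We have not proved a pointwise expansion of $G_f(r)$, nor excluded singularities at other momenta. Second, for $|p|<m$ we have shown $A_p>0$ only below a threshold $\ell_0(m)$, which the argument does not compute. For wide strips these amplitudes are predicted to be exponentially small \cite{ymfm}. By (\ref{exact}), (\ref{atom}) and (\ref{Ap}), their positivity at a given width would follow from a lower bound $|\E\Pi|\ge cN^{\alpha\beta/m}$ on a one-point quantity. Third, we have not proved that the thermodynamic limit is unique. The Theorem holds for each limit separately.

\section*{Appendix: Proofs of Lemmas 1 and 2}

\emph{Lemma 1.} The state $\Psi_N$ contains only orbitals with $|k|\le m$, and there are at most $mN+1$ of them. Let $\mathcal K$ be the kernel of the projection on these orbitals, and let $\hat\psi$ be the Fermion field restricted to them. The squared operator norm of $\hat\psi(z_1)\cdots\hat\psi(z_s)$ is the Gram determinant. So the $s$-point density is at most
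\[
\det[\mathcal K(z_i,z_j)]\le\prod_j\mathcal K(z_j,z_j).
\]
Since $(y+\ell^2k)^2\ge y^2/2-\ell^4m^2$, we have $\mathcal K(z,z)\le C\ell^{-1}e^{-y^2/2\ell^2}$. This is the first claim.

Let $1\ge e_1\ge e_2\ge\dots$ be the eigenvalues of the indicator of $I\times\mathbb R$, compressed to these orbitals. Integrating over $y$ shows that, in the 1D representation, this operator is the compression of multiplication by $1_I$ convolved with a Gaussian of variance $\ell^2/2$.

Centre $I$ at the origin. A normalized trigonometric polynomial $F$ with frequencies in $[-m,m]$ satisfies $|F^{(j)}|\le Cm^j$. If it vanishes to order $j$ at the origin, Taylor's formula gives $|F(x)|\le Ce^{-j}$ for $|x|\le j/(e^2m)$. If also $j\ge e^2m|I|$, the multiplier is at most $Ce^{-cj^2}$ outside this range. By the min-max principle, $e_{j+1}\le Ce^{-j}$ for $j\ge C|I|$.

The determinant bound shows that $\E\binom{N_I}{s}$ is at most the $s$-th elementary symmetric function of the $e_j$. Taking $t=e^{s/2}$, we get
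\[
\PP(N_I\ge s)\le t^{-s}\prod_j(1+te_j)\le\exp\Big(-\frac{s^2}2+\frac{s^2}8+C|I|s\Big).
\]
This is at most $e^{-s^2/4}$ for $s\ge C|I|$, which proves the second claim.

\medskip
\emph{Lemma 2.} For $R=2^s\eta$ with $s\ge0$, consider the pairs with $R/2<\eta+|x_i|+|x_j|\le R$. Only $R\le CN$ occurs. Put $h=R^{1/4}$.

If $|y_i|,|y_j|\le h$, then $\theta_{ij}\le Ch^2/(h^2+|x_{ij}|^2)$. Cover the set $|x|\le R$ by $O(R/h)$ arcs of length between $h$ and $2h$. For two arcs $I,I'$ at distance $hD$, Lemma 1 gives $N_IN_{I'}\le C(h^2+\xi)$. These pairs contribute to $T_\eta$ at most
\[
\frac C{R^2}\sum_{I,I'}\frac{\eta+h(1+D)}{1+D^2}N_IN_{I'}\le C\,\frac{\eta+h\log2R}{Rh}\,(h^2+\xi).
\]
The sum of this over $R$ is at most $C(\eta^{1/4}+\eta^{-1/4}\xi)$.

For the remaining pairs we use $\theta_{ij}\le1$ and $K_\eta\le2/R$. They contribute at most $4B_RN_R/R$. Here $N_R$ counts the particles with $|x_j|\le R$, and $B_R$ counts those among them with $|y_j|>h$. By (\ref{expmom}),
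\[
\log\E e^{tB_R}\le C(e^t-1)R\,e^{-h^2/4\ell_1^2}.
\]
Taking $t=cR^{1/2}$ with small $c$ gives $B_R\le CR^{-1/2}\xi$. By Lemma 1, either $N_R\le CR$ or $N_R^2\le C\xi$. Hence $B_RN_R/R\le CR^{-1/2}\xi$. The sum over $R$ is at most $C\eta^{-1/2}\xi$, which proves the first claim.

For the second claim, substitute $y_j\to2y_j$ in the normalization integral of (\ref{weight}). Since $\sinh^22t\ge4\sinh^2t$, each pair factor is multiplied by at least $1+3\theta_{ij}\ge e^{\theta_{ij}}$. Therefore
\[
\E\exp\Big(\sum_{i<j}\theta_{ij}-3\sum_jy_j^2/\ell^2\Big)\le1 .
\]
Finally, (\ref{expmom}) with $F=y^2/4\ell^2$ gives $\sum_jy_j^2/\ell^2\le C(N+\xi)$, and the claim follows.

\end{document}
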